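\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Archimedean Asai Zeta Integrals and Cholesky Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F70; 22E46; 15A23}

\begin{abstract}
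Lin and She found a vector in the minimal $U(n)$-type of each
cohomological principal series of $\GL_n(\C)$, and a Schwartz function,
whose Flicker integral is exactly the Asai $L$-factor. We give a short
proof of their theorem by induction on $n$. The Jacquet integral
satisfies two recurrences, whose kernels are Gaussians in an upper and
in a lower bidiagonal matrix. Passing from the upper to the lower
Cholesky factor of a tridiagonal matrix turns the first kernel into the
second. This substitution preserves the measure and sends the test
vector of rank $n$ to the test vector of rank $n-1$. The proof needs no
functional equation, Mellin--Barnes integral, or asymptotic analysis.
\end{abstract}
\maketitle
\tableofcontents

\section{Notations and preliminaries}\label{sec:notation}
The following conventions apply everywhere below.
\begin{itemize}
\item $G_n=\GL_n$. Its upper and lower triangular subgroups are $B_n$
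and $\bar B_n$, with unipotent radicals $N_n$ and $\bar N_n$. The
antidiagonal permutation matrix is $w_n$, and $G_n(\R)^+$ is the group
of real matrices of positive determinant. Right translation is written
$R$. We put $e_n=(0,\ldots,0,1)\in\R^n$, and $O(n-1)\subset O(n)$ is
its stabilizer.

\item $A_n^+$ is the group of matrices $a=\diag(a_1,\ldots,a_n)$ with
$a_i>0$. We put $d^\times a=\prod_i da_i/a_i$ and
$\delta_n(a)=\prod_i a_i^{n+1-2i}$. Unipotent groups carry Lebesgue
measure in the real and imaginary parts of their entries. The group
$O(n)$ and the sphere $S^{n-1}$ have volume one.

\item For a complex matrix $x$, put $x^*=\bar x^t$ and
$\|x\|^2=\operatorname{tr}(xx^*)$. For $z\in\C^\times$, put
$|z|_\C=|z|^2$ and $\chi_d(z)=(z/|z|)^d$.

\item $\psi(z)=e^{2\pi i\operatorname{Im}z}$. We set
$\psi(u)=\psi(\sum_i u_{i,i+1})$ on $N_n(\C)$ and
$\psi(v)=\psi(\sum_i v_{i+1,i})$ on $\bar N_n(\C)$.

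\item $\Gamma_\R(z)=\pi^{-z/2}\Gamma(z/2)$ and
$\Gamma_\C(z)=2(2\pi)^{-z}\Gamma(z)$. For $\Re z>0$,
\begin{equation}\label{eq:gamma}
 \gamma(z):=\int_0^\infty t^ze^{-\pi t^2}\frac{dt}t
 =\tfrac12\Gamma_\R(z),\qquad \gamma(2z)=2^{z-2}\Gamma_\C(z).
\end{equation}

\item For $n\ge2$, $\cH_n^q$ is the space of homogeneous harmonic
polynomials of degree $q$ on $\R^n$. It is an irreducible self-dual
representation of $O(n)$. Its $O(n-1)$-fixed vectors form a line,
spanned by the zonal harmonic $H_q^{(n)}$ with $H_q^{(n)}(e_n)=1$, and
\begin{equation}\label{eq:reproducing}
 (\dim\cH_n^q)\int_{S^{n-1}}\eta(u)H_q^{(n)}(u)\,du=\eta(e_n)
 \qquad(\eta\in\cH_n^q);
\end{equation}
see \cite[Chapter~IV]{SW}.

\item $(\cdot,\cdot)$ is the standard complex \emph{bilinear} form on
$\C^n$, extended to exterior powers by
$(x_1\wedge\cdots\wedge x_j,y_1\wedge\cdots\wedge y_j)=\det((x_a,y_b))$.
For an $n\times n$ matrix $X$ with rows $x_1,\ldots,x_n$, put
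$\Lambda_0=1$ and
\[
 \Lambda_j=x_1\wedge\cdots\wedge x_j,\qquad
 \cG_j(X)=(\Lambda_j,\Lambda_j),\qquad
 \beta_j(X)=(\Lambda_j,\Lambda_{j-1}\wedge e_n)\qquad(1\le j\le n).
\]
\end{itemize}

\section{Introduction}

Flicker's zeta integrals \cite{Flicker} represent the Asai $L$-function
of $\GL_n$ over a quadratic extension. To use them in the study of
special values, one has to know the integral for $\C/\R$ exactly on
vectors of the minimal $U(n)$-type, since these are the vectors that
occur in cohomology.

The meromorphic continuation and functional equation of the archimedean
integrals are due to Beuzart-Plessis \cite{BP}. Jo--Yadav \cite{JY}
showed that the Asai $L$-factor of every generic irreducible
representation is a finite sum of such integrals. Explicit evaluations
were obtained by Humphries--Jo \cite{HJ} for newforms, and by
Chen--Cheng \cite{CC} for minimal types whose highest weight has one
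nonzero entry. Wang \cite{Wang} computed the Flicker--Rallis period on
cohomological minimal types. The whole zeta integral, for every
cohomological weight, was evaluated by Lin--She \cite{LS}. The purpose
of this paper is to give a direct proof of their result.

To state it, let $n\ge2$, let $\lambda_1\ge\cdots\ge\lambda_n$ and $m$
be integers, and consider the normalized induction
\[
 \pi=\Ind_{B_n(\C)}^{G_n(\C)}\bigotimes_{i=1}^n
 \bigl(\chi_{d_i}|\cdot|_\C^{m/2}\bigr),\qquad
 d_i=2\lambda_i+n+1-2i-m.
\]
All $d_i$ are congruent modulo $2$ to one $\epsilon\in\{0,1\}$, and
$b_{ij}=(d_i-d_j)/2$ is a positive integer for $i<j$. For
$\kappa\in\{0,1\}$ define a regular function on $G_n(\C)$ by
\begin{equation}\label{eq:vector}
 p_{n,\kappa}={\det}^{\,d_n-\kappa}\,(\beta_1\cdots\beta_n)^\kappa
 \prod_{j<n}\cG_j^{\,b_{j,j+1}-\kappa}.
\end{equation}
In the notation of \cite[Section~5.4]{LS}, one has
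$\beta_1\cdots\beta_n=\det\cdot B_n(\Lambda_\bullet;e_n^t)$ and hence
$p_{n,\kappa}=\det^{d_n}P_{n,\kappa}$. Put $N=\binom n2$, $c=2^{n-1}$,
and
\[
 \begin{gathered}
 A_{n,\epsilon}=(-1)^{N\epsilon}2^{n(n+1)/2}
 \prod_{i<j}\Gamma_\C(1+b_{ij}),\\
 \Phi_{n,\epsilon}(x)=A_{n,\epsilon}(\dim\cH_n^{n\epsilon})\,
 H_{n\epsilon}^{(n)}(\sqrt c\,x)\,e^{-\pi c\|x\|^2}\qquad(x\in\R^n).
 \end{gathered}
\]

\begin{thm}[Lin--She {\cite[Theorem~2.1]{LS}}]\label{thm:main}
The multiplicity of $\cH_n^q$ in the minimal $U(n)$-type of $\pi$ is
zero for $q<n\epsilon$ and one for $q=n\epsilon$. The $O(n-1)$-fixed
line in the copy of $\cH_n^{n\epsilon}$ is spanned by the section
$f_{n,\epsilon}$ that agrees with $p_{n,\epsilon}$ on $U(n)$. Let
$W_{f_{n,\epsilon}}$ be its Jacquet integral \eqref{eq:Jacquet}. Then
the Flicker integral \eqref{eq:Flicker} converges absolutely for
$\Re s>-m$, and
\[
 Z(s,W_{f_{n,\epsilon}},\Phi_{n,\epsilon})=L(s,\pi,\As^+)
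 =\Gamma_\R(s+m+\epsilon)^n\prod_{i<j}\Gamma_\C(s+m+b_{ij}).
\]
This equality continues meromorphically to all $s$.
\end{thm}

To our knowledge, the proof in \cite{LS} is the only earlier one. It
starts from a recurrence for the Whittaker function. The vector of rank
$n-1$ in that recurrence varies with the variables of integration, and
for this reason Lin and She do not evaluate the zeta integral by
induction. They show instead that the quotient $Z/L$, which is entire by
\cite{BP}, has polynomial growth and is constant. This uses the
functional equation of \cite{BP}, a Mellin--Barnes identity of
Ishii--Stade \cite{IS}, and Stirling's formula. They then find the
constant by Laplace's method, after analyzing a critical point in
$N+n-1$ variables.

We show that one change of variables makes the induction possible. The
varying vector is obtained by translating $p_{n,\epsilon}$ by an upper
bidiagonal matrix $\cB$. Once the Schwartz function is taken into
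account, the integrand depends on $\cB$ only through $\cB\cB^t$. We
refactor this matrix as
\[
 \cB\cB^t=\cL\cL^t,\qquad \cL\ \text{lower bidiagonal}.
\]
The substitution $\cB\mapsto\cL$ preserves the measure, and it turns the
varying vector into a multiple of a translate of $p_{n-1,\epsilon}$
(Lemma~\ref{lem:Cholesky}). A second recurrence integrates out this
translation and produces $n-1$ factors $\Gamma_\C$. The last diagonal
entry of $\cL$ produces one factor $\Gamma_\R$. What remains is the
integral of rank $n-1$.

The other steps become short as well. Both recurrences come from a single
calculation with scalar integrals, convergence follows from positivity,
and the multiplicities follow from Frobenius reciprocity for
$\{\pm1\}^n\subset O(n)$. Beyond basic facts on principal series and
spherical harmonics, we quote only the Borel--Weil theorem and the
holomorphic continuation of the Jacquet integral. The latter is already
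needed to define $W_{f_{n,\epsilon}}$.

Several ingredients have earlier sources. The test data, the reduction to
the torus, and the first recurrence with its bidiagonal matrix are those
of \cite{LS}, where the recurrence is derived from Jacquet's Godement
sections \cite{Jacquet} and the Gaussian formula \eqref{eq:mean}. We
reprove all that we use. The second recurrence is a vector-valued form of
the eigenvalue equation for the Baxter operator of
Gerasimov--Lebedev--Oblezin \cite{GLO}. Ishii--Miyazaki \cite{IM}
combined two recurrences of these kinds to compute Rankin--Selberg
integrals on minimal types. In the spherical case our torus integral is
due to Stade \cite{Stade}, and O'Connell--Sepp\"al\"ainen--Zygouras
\cite{OSZ} evaluated it by a volume-preserving substitution, the
geometric RSK correspondence. That argument, and its counterpart for the
geometric Burge correspondence \cite{BOZ}, motivated our use of a
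substitution. The map $\cB\mapsto\cL$ itself is a step of Rutishauser's
qd algorithm; see \cite{FP}. The new point is its effect on the vectors
\eqref{eq:vector}.

Section~\ref{sec:Asai} defines the $L$-factor and the integrals.
Section~\ref{sec:vectors} proves the assertions on harmonic types and
carries out the induction for inducing exponents at which the Jacquet
integral converges. Section~\ref{sec:limit} passes to the exponents of
$\pi$ and checks the constant.

\section{Asai $L$-factors and Flicker zeta integrals}\label{sec:Asai}

\subsection{The Asai $L$-factor}
Write the real Weil group as $W_\R=\C^\times\sqcup\mathrm j\C^\times$.
If $\phi$ is a representation of $\C^\times$ on $V$, then $\As^+(\phi)$
is the representation of $W_\R$ on $V\otimes V$ in which $z\in\C^\times$
acts by $\phi(z)\otimes\phi(\bar z)$ and $\mathrm j$ acts by
$v\otimes w\mapsto\phi(-1)w\otimes v$. By definition, $L(s,\pi,\As^+)$
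is its $L$-factor for $\phi=\bigoplus_i\chi_{d_i}|\cdot|_\C^{m/2}$.

Let $v_1,\ldots,v_n$ be the corresponding basis of $V$. Each
$v_i\otimes v_i$ spans the character
$\operatorname{sgn}^\epsilon|\cdot|^m$, whose factor is
$\Gamma_\R(s+m+\epsilon)$. For $i<j$, the vectors $v_i\otimes v_j$ and
$v_j\otimes v_i$ span the representation induced from
$\chi_{d_i-d_j}|\cdot|_\C^m$, whose factor is $\Gamma_\C(s+m+b_{ij})$.
This gives the product in Theorem~\ref{thm:main}.

\subsection{Jacquet integrals and Flicker integrals}
For $\nu\in\C^n$, let $I(\nu)$ be the space of smooth functions on
$G_n(\C)$ with
\[
 f\bigl(u\diag(z_1,\ldots,z_n)g\bigr)
 =\prod_i\chi_{d_i}(z_i)|z_i|^{2\nu_i+n+1-2i}\cdot f(g)
 \qquad(u\in N_n(\C)).
\]
Thus $\pi=I(m/2,\ldots,m/2)$. The following standard result defines
$W_f$ for all $\nu$.

\begin{thm}[{\cite[Theorem~15.4.1]{Wallach}}]\label{thm:Jacquet}
Suppose that the restriction of $f_\nu\in I(\nu)$ to $U(n)$ is
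$U(n)$-finite and independent of $\nu$. For each $g\in G_n(\C)$, the
integral
\begin{equation}\label{eq:Jacquet}
 W_{f_\nu}(g)=\int_{N_n(\C)}f_\nu(w_nug)\psi^{-1}(u)\,du
\end{equation}
converges absolutely when $\Re\nu_1>\cdots>\Re\nu_n$, and it extends to
an entire function of $\nu$.
\end{thm}

The Flicker integral is the integral of $W(g)\Phi(e_ng)|\det g|^s$ over
$N_n(\R)\backslash G_n(\R)$. With the measure of \cite{LS}, it is
\begin{equation}\label{eq:Flicker}
 Z(s,W,\Phi)=\int_{A_n^+}\int_{O(n)}
 W(ak)\Phi(a_ne_nk)(\det a)^s\delta_n(a)^{-1}\,dk\,d^\times a.
\end{equation}
Adding $m/2$ to every $\nu_i$ multiplies $f_\nu(g)$ and $W_{f_\nu}(g)$
by $|\det g|^m$, which replaces $s$ by $s+m$ in \eqref{eq:Flicker}. It
therefore suffices to prove Theorem~\ref{thm:main} for $I(0)$, with the
same integers $d_i$ and with $s$ in place of $s+m$.

\section{Cohomological test vectors and their Mellin transforms}
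\label{sec:vectors}
From now on $d_1>\cdots>d_n$ are any integers of common parity
$\epsilon$. An object of rank $r<n$ is formed from $d_1,\ldots,d_r$ and
$\nu_1,\ldots,\nu_r$.

\subsection{Polynomial model and the lowest harmonic type}
Let $\cP_n$ be the space of regular functions $P$ on the complex
algebraic group $G_n(\C)$ such that
\[
 P(\ell X)=\prod_i\ell_{ii}^{d_i}\cdot P(X)\qquad(\ell\in\bar B_n(\C)).
\]
By the Borel--Weil theorem, $\cP_n$ is irreducible under $R$, with
highest weight $(d_1,\ldots,d_n)$. Its highest vector is $\det^{d_n}$
times a product of leading principal minors of size less than $n$. Hence
every $P\in\cP_n$ is $\det^{d_n}$ times a polynomial in the first $n-1$
rows. The restriction of $P$ to $U(n)$ extends to a unique
$f_P\in I(\nu)$. These sections form the minimal $U(n)$-type, which is
the type of highest weight $(d_1,\ldots,d_n)$ and occurs once. We write
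$W_P=W_{f_P}$, leaving $\nu$ understood.

\begin{lem}\label{lem:vector}
The function $p_{n,\kappa}$ lies in $\cP_n$, and
\begin{equation}\label{eq:on-On}
 p_{n,\kappa}(k)=(\det k)^{d_n-\kappa}(k_{1n}\cdots k_{nn})^\kappa
 \qquad(k\in O(n)).
\end{equation}
If $P\in\cP_n$ and $|P|\le1$ on $O(n)$, then $|P|\le p_{n,0}$ on
$G_n(\R)^+$. In particular, $|p_{n,\kappa}|\le p_{n,0}$ there.
\end{lem}

\begin{proof}
Replacing $X$ by $\ell X$ multiplies $\Lambda_j$ by
$\ell_{11}\cdots\ell_{jj}$. The expression \eqref{eq:vector} has degree
$d_j-d_{j+1}$ in $\Lambda_j$ for $j<n$, and degree $d_n$ in $\Lambda_n$,
so it lies in $\cP_n$. For $k\in O(n)$ we have $\cG_j(k)=1$ and
$\beta_j(k)=k_{jn}$, which gives \eqref{eq:on-On}. For the inequality,
write $X\in G_n(\R)^+$ as $\ell k$ with $\ell_{ii}>0$ and $k\in SO(n)$,
and use $p_{n,0}(k)=1$.
\end{proof}

\begin{prop}\label{prop:type}
Let $n\ge2$. The multiplicity of $\cH_n^q$ in $\cP_n$ is zero for
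$q<n\epsilon$ and one for $q=n\epsilon$. The vector $p_{n,\epsilon}$
spans the $O(n-1)$-fixed line in the copy of $\cH_n^{n\epsilon}$.
\end{prop}

\begin{proof}
The set $\bar B_n(\R)O(n)=G_n(\R)$ is Zariski dense in $G_n(\C)$.
Restriction to $O(n)$ therefore embeds $\cP_n$ in
$\Ind_{\{\pm1\}^n}^{O(n)}\det^\epsilon$. By Frobenius reciprocity, the
multiplicity of $\cH_n^q$ is at most the dimension of the space of
polynomials in $\cH_n^q$ having parity $\epsilon$ in each variable. Such
a polynomial is divisible by
\[
 \eta(u)=(u_1\cdots u_n)^\epsilon .
\]
So the multiplicity is zero for $q<n\epsilon$ and at most one for
$q=n\epsilon$. Now $\eta$ is harmonic, and \eqref{eq:on-On} reads
$p_{n,\epsilon}(k)=\eta(ke_n^t)$. This is a nonzero matrix coefficient
of $\cH_n^{n\epsilon}$, so its right translates span a copy of that
representation. It is right $O(n-1)$-invariant.
\end{proof}

\subsection{Reduction to a Mellin transform}
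Let $\cD=\{\nu\in\R^n:\nu_1>\cdots>\nu_n>0\}$. Its closure
$\overline{\cD}$ contains $0$. For $\nu\in\overline{\cD}$, $P\in\cP_n$
and $a\in A_n^+$, put
\[
 \alpha_i=d_i+2\nu_i,\qquad
 K_n(\nu)=\prod_{1\le i<j\le n}(-1)^\epsilon\gamma(2+\alpha_i-\alpha_j),
 \qquad F_n(P,a)=K_n(\nu)\frac{W_P(a)}{\delta_n(a)}.
\]
The function $F_n(P,a)$ is linear in $P$ and, by
Theorem~\ref{thm:Jacquet}, continuous in $\nu$. It satisfies
\begin{equation}\label{eq:center}
 F_1(P,a)=P(1)a^{2\nu_1},\qquad
 F_n(P,\tau a)=\tau^{2(\nu_1+\cdots+\nu_n)}F_n(P,a)\quad(\tau>0).
\end{equation}
We will evaluate
\begin{equation}\label{eq:M}
 M_{n,\kappa}(s)=\int_{A_n^+}F_n(p_{n,\kappa},a)\,
 a_n^{n\kappa}e^{-\pi a_n^2}(\det a)^s\,d^\times a.
\end{equation}
The theorem concerns $\kappa=\epsilon$. The case $\kappa=0$ also serves
as a majorant, for either parity.

\begin{lem}\label{lem:reduction}
Let $\nu=0$. Wherever the Flicker integral converges absolutely,
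\[
 Z(s,W_{p_{n,\epsilon}},\Phi_{n,\epsilon})
 =2^{-Ns}A_{n,\epsilon}K_n(0)^{-1}M_{n,\epsilon}(s).
\]
\end{lem}

\begin{proof}
Write $H=H_{n\epsilon}^{(n)}$. Let $k,k'\in O(n)$, and let $u$ be the
last column of $k$. Then $p_{n,\epsilon}(k'k)=\eta(k'u)$. Also
$H(e_nk)=H(u)$, because on the sphere $H$ depends only on the last
coordinate. Applying \eqref{eq:reproducing} to $u\mapsto\eta(k'u)$ gives
\[
 (\dim\cH_n^{n\epsilon})\int_{O(n)}H(e_nk)\,R(k)p_{n,\epsilon}\,dk
 =p_{n,\epsilon},
\]
first on $O(n)$ and hence in $\cP_n$. Since $W_P(ak)=W_{R(k)P}(a)$, it
follows that
\[
 \int_{O(n)}W_{p_{n,\epsilon}}(ak)\Phi_{n,\epsilon}(a_ne_nk)\,dk
 =A_{n,\epsilon}(\sqrt c\,a_n)^{n\epsilon}e^{-\pi ca_n^2}
 W_{p_{n,\epsilon}}(a).
\]
Insert this in \eqref{eq:Flicker} and replace $a$ by $a/\sqrt c$. By
\eqref{eq:center}, this produces the factor $c^{-ns/2}=2^{-Ns}$.
\end{proof}

\subsection{Two recurrence relations}
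Let $n\ge2$ and $r=n-1$. Given $t,y\in A_r^+$ and $a\in A_n^+$, set
$t_n=1$. Define an upper bidiagonal $n\times n$ matrix $\cB=\cB(t,a)$
and a lower bidiagonal $r\times r$ matrix $\cC=\cC(t,y)$ by
\[
 \cB_{ii}=\frac{a_i}{t_i},\qquad \cB_{i,i+1}=\frac{t_i}{a_{i+1}},\qquad
 \cC_{ii}=\frac{t_i}{y_i},\qquad \cC_{i+1,i}=\frac{y_i}{t_{i+1}}.
\]
Thus $\det\cB=\det a/\det t$ and $\det\cC=\det t/\det y$. For
$P\in\cP_n$, define $P[\cB]\in\cP_r$ by
\[
 P[\cB](h)=P\bigl(\diag(h,1)\cB\bigr).
\]

\begin{prop}\label{prop:recurrences}
Let $\nu\in\cD$. For $P\in\cP_n$,
\begin{equation}\label{eq:R1}
 e^{-\pi a_n^2}F_n(P,a)=\int_{A_r^+}F_r(P[\cB],t)\,
 (\det\cB)^{2\nu_n-d_n}e^{-\pi\|\cB\|^2}\,d^\times t.
\end{equation}
For $P\in\cP_r$, and $z\in\C$ with $\Re z+\alpha_i>0$ for all $i\le r$,
\begin{equation}\label{eq:R2}
 \prod_{i\le r}\gamma(z+\alpha_i)\cdot F_r(P,y)
 =\int_{A_r^+}F_r(R(\cC)P,t)\,(\det\cC)^ze^{-\pi\|\cC\|^2}\,d^\times t.
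\end{equation}
Both integrals converge absolutely.
\end{prop}

\begin{proof}
\emph{Step 1: the section.}
A complex matrix $x$ with $j$ linearly independent rows is uniquely
$\ell k$, where $\ell\in\bar B_j(\C)$ has positive diagonal and $kk^*=1$.
Put
\[
 \varphi_j(x)=\prod_{i\le j}\ell_{ii}^{-\alpha_i-(j+1-2i)},\qquad
 D(x)=\det\ell.
\]
For $P\in\cP_n$ we have $f_P(g)=(P\varphi_n)((g^*)^{-1})$. Indeed, the
two sides agree on $U(n)$ and transform in the same way under
$N_n(\C)A_n^+$. The substitution $v=(u^*)^{-1}$ preserves the measure
and $\psi$, so \eqref{eq:Jacquet} becomes
\begin{equation}\label{eq:W}
 W_P(a)=\int_{\bar N_n(\C)}(P\varphi_n)(w_nva^{-1})\psi^{-1}(v)\,dv.
\end{equation}
The same formula holds in rank $r$. Both integrals converge absolutely,
since $\nu\in\cD$.

\smallskip\noindent
\emph{Step 2: a gamma integral.}
Write $h=w_r\xi t^{-1}$ with $\xi\in\bar N_r(\C)$ and $t\in A_r^+$. Then
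$dh=\delta_r(t)^{-2}d\xi\,d^\times t$ is an invariant measure on
$G_r(\C)/U(r)$. If $x$ has $r$ independent rows and $\Re z+\alpha_i>0$
for $i\le r$, then
\begin{equation}\label{eq:Gindikin}
 \int\varphi_r(h)|\det h|^{1-r-z}e^{-\pi\|h^{-1}x\|^2}dh
 =\prod_{i\le r}\gamma(z+\alpha_i)\cdot\varphi_r(x)D(x)^{1-r-z}.
\end{equation}
This is Gindikin's gamma integral \cite[Chapter~VII]{FK}. To check it,
write $x=\ell k$. By invariance we may take $h=\ell\xi t^{-1}$ instead.
Then $|\det h|=D(x)/\det t$ and
\[
 \varphi_r(h)=\varphi_r(x)\delta_r(t)\prod_it_i^{\alpha_i},\qquad
 \int e^{-\pi\|h^{-1}x\|^2}d\xi=\int e^{-\pi\|t\xi^{-1}\|^2}d\xi
 =\frac{\delta_r(t)e^{-\pi\|t\|^2}}{(\det t)^{r-1}}.
\]
The remaining integral over $t$ is a product of the integrals
\eqref{eq:gamma}.

\smallskip\noindent
\emph{Step 3: a Gaussian integral.}
We treat the two recurrences together. For \eqref{eq:R1}, let $q=n$, and
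let $Q$ be the polynomial in the first $r$ rows with $P=\det^{d_n}Q$.
For \eqref{eq:R2}, let $q=r$, $a=y$ and $Q=P$. For $v\in\bar N_q(\C)$,
let $v'$ consist of the last $r$ rows of $v$, and put $x=w_rv'a^{-1}$.
We claim that, for $h=w_r\xi t^{-1}$,
\begin{equation}\label{eq:Gauss}
 \int_{\bar N_q(\C)}Q(x)e^{-\pi\|h^{-1}x\|^2}\psi^{-1}(v)\,dv
 =\frac{\delta_q(a)\delta_r(t)(\det a)^{q-1}}{(\det t)^{2q-r-1}}\,
 \psi^{-1}(\xi)\,Q(hY)e^{-\pi\|Y\|^2},
\end{equation}
where $Y$ consists of the first $r$ rows of $\cB$ if $q=n$, and $Y=\cC$
if $q=r$.

Replace $v$ by $\diag(1_{q-r},\xi)v$. This produces $\psi^{-1}(\xi)$ and
turns $x$ into $hS$, with $S=tv'a^{-1}$. Row $i$ of $S$ has the entry
$t_i/a_j$ in column $j=i+q-r$, zeros to its right, and free complex
entries to its left. We take the free entries as variables. The Jacobian
is $\prod_{j\le q}a_j^{2(q-j)}\prod_{i\le r}t_i^{-2(i+q-r-1)}$, which is
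the fraction in \eqref{eq:Gauss}. The function $Q(hS)$ is a holomorphic
polynomial in these variables; when $q=r$, note that $\det S$ does not
depend on them. For a polynomial $\phi\in\C[w]$ and $\zeta\in\R$,
shifting the contour in $\operatorname{Im}w$ gives
\begin{equation}\label{eq:mean}
 \int_\C\phi(w)e^{-\pi|w|^2}\psi^{-1}(\zeta w)\,d^2w
 =e^{-\pi\zeta^2}\int_\C\phi(w+\zeta)e^{-\pi|w|^2}d^2w
 =\phi(\zeta)e^{-\pi\zeta^2}.
\end{equation}
Since $v_{j,j-1}=(a_{j-1}/t_i)S_{i,j-1}$, integration replaces the entry
$S_{i,j-1}$ (present when $j>1$) by $a_{j-1}/t_i$, and every other free
entry by $0$. This turns $S$ into $Y$ and proves \eqref{eq:Gauss}.

\smallskip\noindent
\emph{Step 4: the recurrences.}
Multiply \eqref{eq:Gindikin} by $\delta_q(a)^{-1}Q(x)\psi^{-1}(v)$,
integrate over $v$, and use \eqref{eq:Gauss}. We obtain
\begin{multline}\label{eq:both}
 \prod_{i\le r}\gamma(z+\alpha_i)\cdot\frac1{\delta_q(a)}
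 \int Q(x)\varphi_r(x)D(x)^{1-r-z}\psi^{-1}(v)\,dv\\
 =(\det a)^{q-1}\int_{A_r^+}
 \left[\frac1{\delta_r(t)}\int Q(hY)\varphi_r(h)\psi^{-1}(\xi)\,d\xi\right]
 (\det t)^{z-2(q-r)}e^{-\pi\|Y\|^2}d^\times t.
\end{multline}
In both cases below, the integrand on the left is a constant multiple of
that of \eqref{eq:W} in rank $q$, so it is integrable. Together with
\eqref{eq:Gindikin} at $\Re z$, this justifies Fubini's theorem and
gives the asserted absolute convergence.

If $q=r$, then $D(x)=(\det y)^{-1}$ and the bracket is
$\delta_r(t)^{-1}W_{R(\cC)P}(t)$. Multiplying \eqref{eq:both} by
$K_r(\nu)(\det y)^{1-r-z}$ gives \eqref{eq:R2}.

If $q=n$, take $z=2-\alpha_n$. The matrix $x$ consists of the first $r$
rows of $X=w_nva^{-1}$. From $|\det X|=(\det a)^{-1}$ and
$\det X=(-1)^r\det h/\det\cB$ we get
\[
 \begin{aligned}
 \varphi_n(X)&=(\det a)^{\alpha_n-r}\varphi_r(x)D(x)^{1-r-z},\\
 (\det X)^{d_n}Q(hY)&=(-1)^{r\epsilon}(\det\cB)^{-2d_n}P[\cB](h).
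 \end{aligned}
\]
Multiplying \eqref{eq:both} by the constant
$(\det X)^{d_n}(\det a)^{\alpha_n-r}$ therefore gives
\[
 \prod_{i\le r}\gamma(2+\alpha_i-\alpha_n)\cdot\frac{W_P(a)}{\delta_n(a)}
 =(-1)^{r\epsilon}\int_{A_r^+}\frac{W_{P[\cB]}(t)}{\delta_r(t)}
 (\det\cB)^{\alpha_n-2d_n}e^{-\pi\|Y\|^2}d^\times t.
\]
This is \eqref{eq:R1}, by the definition of $K_n(\nu)$ and the equality
$\|\cB\|^2=\|Y\|^2+a_n^2$.
\end{proof}

The kernel in \eqref{eq:R1} is positive. All the bounds we need follow
from this fact.

\begin{lem}\label{lem:positive}
The following hold for $\nu\in\overline{\cD}$ and $n\ge1$.
\begin{enumerate}
\item If $P,P'\in\cP_n$ and $|P|\le P'$ on $G_n(\R)^+$, then
$|F_n(P,a)|\le F_n(P',a)$.
\item For fixed $a$, the function $\nu\mapsto F_n(p_{n,0},a)$ is
nonnegative and convex.
\item If $\sigma$ is real and $M_{n,0}(\sigma)<\infty$, then for
$\kappa=0,1$,
\begin{equation}\label{eq:majorant}
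 \int_{A_n^+}F_n(p_{n,0},a)\,a_n^{n\kappa}e^{-\pi a_n^2}
 (\det a)^\sigma\,d^\times a<\infty.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Fix $a$ and let $\nu\in\cD$. Applying \eqref{eq:R1} repeatedly, and then
\eqref{eq:center} in rank one, gives an iterated integral
\[
 F_n(P,a)=\int P(X_\omega)\,e^{l_\omega(\nu)}\,d\mu(\omega),\qquad
 \omega\in A_{n-1}^+\times\cdots\times A_1^+.
\]
Here $X_\omega\in G_n(\R)^+$ is a product of bidiagonal matrices,
$l_\omega$ is a real linear form, and $\mu$ is a positive measure. None
of them depends on $P$ or $\nu$. This proves (1) and (2) on $\cD$, and
continuity in $\nu$ extends them to $\overline{\cD}$. For (3), bound
$a_n^{n\kappa}e^{-\pi a_n^2}$ by a multiple of $e^{-\pi a_n^2/4}$,
replace $a$ by $2a$, and use \eqref{eq:center}.
\end{proof}

\subsection{Evaluation by Cholesky factorization}
We keep $r=n-1$ and $t_n=1$. For $y\in A_r^+$ and $\rho>0$, consider the
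lower bidiagonal $n\times n$ matrix
\[
 \cL=\begin{pmatrix}\cC(t,y)&0\\ y_re_r&\rho\end{pmatrix}.
\]

\begin{lem}\label{lem:Cholesky}
Fix $t\in A_r^+$. The equation $\cB\cB^t=\cL\cL^t$ defines a
diffeomorphism $a\mapsto(y,\rho)$ from $A_n^+$ onto
$A_r^+\times\R_{>0}$. Under it,
\begin{equation}\label{eq:invariants}
 d^\times a=d^\times y\,\frac{d\rho}\rho,\qquad
 \det\cB=\rho\det\cC,\qquad \|\cB\|^2=\|\cC\|^2+y_r^2+\rho^2,
\end{equation}
and
\begin{equation}\label{eq:descent}
 a_n^{n\kappa}\,p_{n,\kappa}[\cB]
 =\rho^{d_n+\kappa}\,y_r^{r\kappa}\,R(\cC)p_{r,\kappa}.
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal T$ be the set of positive definite symmetric tridiagonal
matrices $T$ with $T_{i,i+1}=t_i/t_{i+1}$ for $i<n$. The diagonal entries
identify it with an open subset of $\R^n$. A positive definite
tridiagonal matrix has a unique upper and a unique lower triangular
Cholesky factor with positive diagonal, and both are bidiagonal. The
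matrices $\cB$ and $\cL$ have arbitrary positive diagonals, and their
remaining entries are determined by
\[
 \cB_{i,i+1}\cB_{i+1,i+1}=t_i/t_{i+1}=\cL_{ii}\cL_{i+1,i}.
\]
Hence $a\mapsto\cB\cB^t$ and $(y,\rho)\mapsto\cL\cL^t$ are bijections
onto $\mathcal T$. With respect to $\log a_i$, and to $\log y_i$ and
$\log\rho$, their Jacobian matrices are triangular, with diagonal entries
$2\cB_{ii}^2$ and $\pm2\cL_{ii}^2$ respectively. Both determinants have
absolute value $2^n\det T$. This proves the first assertion and the
equality of measures. Taking the determinant and trace of $T$ gives the
rest of \eqref{eq:invariants}.

For \eqref{eq:descent}, let $h\in G_r(\C)$ and $X=\diag(h,1)\cB$. The
last row of $X$ is $x_n=a_ne_n$. Therefore
$a_n\beta_j(X)=(\Lambda_j,\Lambda_{j-1}\wedge x_n)$ is a minor of
$XX^t$, and so is $\cG_j(X)$. These minors, and $\det X$, are unchanged
when $X$ is replaced by
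\[
 \diag(h,1)\cL=\begin{pmatrix}h\cC&0\\ y_re_r&\rho\end{pmatrix}.
\]
Put $\Delta=\det(h\cC)$. Reading them off from this matrix, we find
\[
 \cG_j(X)=\cG_j(h\cC),\quad a_n\beta_j(X)=y_r\beta_j(h\cC)\quad(j\le r),
 \qquad a_n\beta_n(X)=\rho^2\Delta^2,\quad\det X=\rho\Delta.
\]
Substitute these values and $\cG_r(h\cC)=\Delta^2$ in
\eqref{eq:vector}. The exponent of $\rho$ is $d_n+\kappa$, and that of
$\Delta$ is $(d_n-\kappa)+2\kappa+2(b_{rn}-\kappa)=d_r-\kappa$. Thus
$a_n^{n\kappa}p_{n,\kappa}(X)
=\rho^{d_n+\kappa}y_r^{r\kappa}p_{r,\kappa}(h\cC)$.
\end{proof}

\begin{remark}
For $n=2$ the substitution is a use of polar coordinates. If
$(a_1/t,\,t/a_2)=\cC\,(\sin\theta,\cos\theta)$, then
$(y,\rho)=a_2(\cos\theta,\sin\theta)$.
\end{remark}

\begin{thm}\label{thm:Mellin}
Let $n\ge1$, $\kappa\in\{0,1\}$, $\nu\in\cD$ and $\Re s>0$. Then
$M_{n,\kappa}(s)$ converges absolutely, and
\begin{equation}\label{eq:product}
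 M_{n,\kappa}(s)=\prod_{i=1}^n\gamma(s+2\nu_i+\kappa)
 \prod_{i<j}\gamma\bigl(2(s+\nu_i+\nu_j+b_{ij})\bigr).
\end{equation}
\end{thm}

\begin{proof}
For $n=1$ this follows from \eqref{eq:center} and \eqref{eq:gamma}. Let
$n\ge2$. Inserting \eqref{eq:R1} in \eqref{eq:M} gives
\begin{equation}\label{eq:double}
 M_{n,\kappa}(s)=\iint F_r\bigl(a_n^{n\kappa}p_{n,\kappa}[\cB],t\bigr)
 (\det\cB)^{2\nu_n-d_n}(\det a)^se^{-\pi\|\cB\|^2}
 \,d^\times t\,d^\times a.
\end{equation}
For each $t$, change variables from $a$ to $(y,\rho)$ by
Lemma~\ref{lem:Cholesky}. We have
$\det a=\det\cB\det t=\rho(\det\cC)^2\det y$. With $z=2s+2\nu_n-d_n$,
the integral becomes
\begin{multline*}
 \int_0^\infty\rho^{s+2\nu_n+\kappa}e^{-\pi\rho^2}\frac{d\rho}\rho\\
 \times\int_{A_r^+}\left[\int_{A_r^+}F_r(R(\cC)p_{r,\kappa},t)
 (\det\cC)^ze^{-\pi\|\cC\|^2}d^\times t\right]
 y_r^{r\kappa}e^{-\pi y_r^2}(\det y)^s\,d^\times y.
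\end{multline*}
Since $z+\alpha_i=2(s+\nu_i+\nu_n+b_{in})$ has positive real part, the
bracket is given by \eqref{eq:R2}. Hence
\[
 M_{n,\kappa}(s)=\gamma(s+2\nu_n+\kappa)
 \prod_{i<n}\gamma\bigl(2(s+\nu_i+\nu_n+b_{in})\bigr)\cdot
 M_{n-1,\kappa}(s),
\]
and \eqref{eq:product} follows by induction.

It remains to justify the changes in the order of integration. If
$\kappa=0$ and $s=\sigma>0$, the integrands are nonnegative by
Lemma~\ref{lem:positive}(1). Tonelli's theorem then validates the
calculation, which shows that $M_{n,0}(\sigma)<\infty$. In general,
Lemma~\ref{lem:vector} gives $|p_{n,\kappa}[\cB]|\le p_{n,0}[\cB]$ on
$G_r(\R)^+$. By Lemma~\ref{lem:positive}(1) and \eqref{eq:R1}, the
integral of the absolute value in \eqref{eq:double} is at most the
integral \eqref{eq:majorant} with $\sigma=\Re s$. This is finite, so
Fubini's theorem applies.
\end{proof}

\section{Convergence and the normalization constant}\label{sec:limit}

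\subsection{Passage to $\nu=0$}

\begin{prop}\label{prop:limit}
The conclusions of Theorem~\ref{thm:Mellin} also hold for $\nu=0$.
\end{prop}

\begin{proof}
Fix $\nu^0\in\cD$. For $0\le\theta\le1$, write $F_n^\theta$ for $F_n$ at
$\nu=\theta\nu^0$. As $\theta\to0$, we have $F_n^\theta\to F_n^0$
pointwise, and the right side of \eqref{eq:product} tends to its finite
value at $\nu=0$. By Fatou's lemma, $M_{n,0}(\sigma)<\infty$ at $\nu=0$
for every $\sigma>0$. Thus \eqref{eq:majorant} holds at both $\theta=0$
and $\theta=1$. Parts (1) and (2) of Lemma~\ref{lem:positive} give
\[
 |F_n^\theta(p_{n,\kappa},a)|\le F_n^\theta(p_{n,0},a)
 \le F_n^0(p_{n,0},a)+F_n^1(p_{n,0},a).
\]
By dominated convergence, we may let $\theta\to0$ in \eqref{eq:product}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The assertions on harmonic types are Proposition~\ref{prop:type}. For
the integral, Section~\ref{sec:Asai} allows us to take $\nu=0$ and to
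write $s$ for $s+m$. Let $\Re s>0$.

For $k\in O(n)$, formula \eqref{eq:on-On} shows that
$|R(k)p_{n,\epsilon}|\le1$ on $O(n)$. Lemmas~\ref{lem:vector} and
\ref{lem:positive}(1) therefore give
\[
 \delta_n(a)^{-1}|W_{p_{n,\epsilon}}(ak)|
 \le|K_n(0)|^{-1}F_n(p_{n,0},a).
\]
Moreover, $|\Phi_{n,\epsilon}(a_ne_nk)|$ is at most a constant times
$a_n^{n\epsilon}e^{-\pi a_n^2}$. So the Flicker integral converges
absolutely, by Proposition~\ref{prop:limit} and \eqref{eq:majorant}.

Finally, Proposition~\ref{prop:limit}, formula \eqref{eq:gamma}, and
$n+N=n(n+1)/2$ give
\[
 \frac{M_{n,\epsilon}(s)}{K_n(0)}
 =(-1)^{N\epsilon}\frac{\Gamma_\R(s+\epsilon)^n}{2^n}
 \prod_{i<j}\frac{2^{s-1}\Gamma_\C(s+b_{ij})}{\Gamma_\C(1+b_{ij})}
 =\frac{2^{Ns}}{A_{n,\epsilon}}\,
 \Gamma_\R(s+\epsilon)^n\prod_{i<j}\Gamma_\C(s+b_{ij}).
\]
By Lemma~\ref{lem:reduction},
\[
 Z(s,W_{p_{n,\epsilon}},\Phi_{n,\epsilon})
 =\Gamma_\R(s+\epsilon)^n\prod_{i<j}\Gamma_\C(s+b_{ij}).
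\]
The right side is meromorphic on $\C$ and supplies the continuation.
\qed

\end{document}
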